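\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\widehat{\mathbf{P}}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sem}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Reversal of Chordal SLE$(\kappa;\rho)$ Traces\\ with Interior Force Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(0,8)$ we find the law of the reversal of a chordal SLE$(\kappa;\rho)$ trace with finitely many force points placed anywhere in the closed half-plane. The condition on the weights reduces to the usual one when all force points are on the boundary. We also show that the trace can be continued after it swallows an interior force point, and that it tends to $\infty$.
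\end{abstract}

\section{Introduction}

Zhan \cite{Z1} proved that chordal SLE$(\kappa)$ is reversible for $\kappa\le4$ by coupling two traces that grow toward each other. In \cite{Z2} he extended this to SLE$(\kappa;\rho)$ with one force point at $0^+$ or $0^-$, for $\kappa<4$ and $\rho\ge\kappa/2-2$ (see also Dub\'edat \cite{D2}). He also found the reversal when the force point is a positive number.

Much more is now known about boundary force points. Miller and Sheffield \cite{MS2,MS3} proved reversibility with force points at both $0^-$ and $0^+$. Wang and Wu \cite{WW} treated arbitrary boundary force points for $\kappa=4$. Zhan \cite{Z3} treated several force points on one side and conjectured a general formula, which Yu \cite{Yu} proved for $\kappa\le8$.

The SLE$(\kappa;\rho)$ processes of Schramm and Wilson \cite{SW} may also have force points inside the domain. Radial SLE$(\kappa)$ in chordal coordinates is an example. The results above do not apply to these processes, and the aim of this paper is to reverse them.

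Let $p_1,\dots,p_n\in\overline\HH\sem\{0\}$. We record the force points and their real weights in a \emph{configuration} $\rho=\rho_-\delta_{0^-}+\rho_+\delta_{0^+}+\sum_j\rho_j\delta_{p_j}$. The points $0^\pm$ are called degenerate. The driving function and the Loewner maps satisfy
\begin{equation}\label{sde}
d\xi(t)=\sqrt\kappa\,dB(t)+\sum_p\Ree\frac{\rho(\{p\})}{\xi(t)-g_t(p)}\,dt,\qquad \pa_tg_t(z)=\frac2{g_t(z)-\xi(t)}.
\end{equation}
When an interior force point is swallowed, it becomes a boundary force point on the side where this happens.

Put $\rho_*=\max\{-2,\kappa/2-4\}$. A \emph{partial sum} is the sum of the first few boundary weights on one side, counted from the starting point; it may be empty. We call $\rho$ \emph{admissible} if
\begin{equation}\label{adm}
S+\sum_{j\in J}\rho_j>\rho_*\quad\text{for every partial sum $S$ and every }J\subset\{j:p_j\in\HH\}.
\end{equation}
Without interior points this is the hypothesis of \cite{Yu}.

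A \emph{pocket} of a curve $\eta$ is a component of $\HH\sem\eta$. A \emph{boundary pocket} is one that is adjacent to an interval of $\R\sem\eta$, called its \emph{base}. A point lies \emph{under} a boundary pocket $U$ if it is in $U$, in its base, or inside a loop of $\eta$ that hangs from $\pa U$. Section \ref{prelim} makes this precise for a class of \emph{regular} curves, which is invariant under reversal.

We write $\PP^\rho$ for the law of the trace, and $\QQ^\sigma$ for the law of the reversal of an SLE$(\kappa;\sigma)$ trace from $\infty$ to $0$. Each is restricted to the event that the trace reaches its target. Curves are taken modulo time-change. In the main theorem, $Z$ is the explicit product (\ref{Z}), and $\rho_U,\sigma_U$ are the projections (\ref{proj}) of $\rho,\sigma$ to $U$. The number $k(\cdot,\cdot)$ is the normalizing constant (\ref{k}) of the boundary case.

\begin{Theorem}\label{main}
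Let $\kappa\in(0,8)$ and let $\rho$ be admissible.

(i) The SLE$(\kappa;\rho)$ trace is a.s.\ defined for all time and is a regular curve from $0$ to $\infty$. It avoids $p_1,\dots,p_n$, and each $p_j$ lies under a boundary pocket.

(ii) Choose $x_1,\dots,x_n\in\R\sem\{0\}$, with $x_j=p_j$ when $p_j$ is real. Put
$$\sigma_\pm=\rho_\pm+\sum_{\pm x_j>0}\rho_j,\qquad
\sigma=\sigma_-\delta_{-\infty}+\sigma_+\delta_{+\infty}+\sum_j\rho_j(\delta_{p_j}-2\delta_{x_j}).$$
Let $E_x$ be the set of regular curves for which $p_j$ and $x_j$ lie under the same boundary pocket for every $j$. On $E_x$ the measures $\PP^\rho$ and $\QQ^\sigma$ are equivalent, and
\begin{equation}\label{formula}
\frac{d\PP^\rho}{d\QQ^\sigma}=\frac{k(\sigma_-,\sigma_+)}{k(\rho_-,\rho_+)}\cdot\frac{Z(\HH,\sigma)}{Z(\HH,\rho)}\prod_U\frac{Z(U,\rho_U)}{Z(U,\sigma_U)},
\end{equation}
where $U$ runs over the pockets whose bases contain some $x_j$.
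\end{Theorem}

By (i), countably many of the sets $E_x$ cover $\PP^\rho$-almost every curve. So (\ref{formula}) gives the whole law of the reversal. For $n=0$ it says that the trace is reversible, which includes the main theorem of \cite{Z2}. For real $p_j$ it is Yu's theorem. We use these known cases in the proof.

In the boundary case, reversal changes the sign of each $\rho_j$. Interior points raise a new difficulty. The trace may go around such a point and touch its own past, even if $\kappa<4$. These contacts are governed by the enclosed weight, in whichever direction the loop is drawn. This is why $\sigma$ keeps the weight $\rho_j$ at $p_j$ and puts the correction on the boundary. To handle the loops we grow short pieces from both ends, as in \cite{Z1,Z2,D1}, but allow them to touch. We then use induction on the number of pieces needed to open all loops around force points. When there is no such loop, the formula of Zhan and Yu survives as a sum over the sides of the force points.

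\begin{Theorem}\label{second}
Let $\kappa\in(0,8)$ and let $\rho$ be admissible. For $q\in\{+,-\}^n$, let $G_q$ be the set of curves for which every $p_j$ lies in a boundary pocket $U_j$, or in its base, and this base is contained in $\R_{q_j}$. Let $\psi_j$ map $U_j$ conformally onto $\HH$ and send the ends of the base to $0$ and $\infty$. Put $\sigma_\pm=\rho_\pm+\sum_{q_j=\pm}\rho_j$ and $\sigma=\sigma_-\delta_{-\infty}+\sigma_+\delta_{+\infty}-\sum_j\rho_j\delta_{p_j}$. Then on $G_q$,
$$\PP^\rho=\frac{k(\sigma_-,\sigma_+)}{k(\rho_-,\rho_+)}\prod_j\Big|\frac{p_j\psi_j'(p_j)}{\psi_j(p_j)}\Big|^{\frac{\rho_j(4-\kappa)}{2\kappa}}\,\QQ^\sigma .$$
If every nonempty set of interior force points has total weight at least $\kappa/2-2$, then $\PP^\rho(\bigcup_qG_q)=1$.
\end{Theorem}

Both proofs are completed in the last section. We do not treat $\kappa\ge8$ or weights that violate (\ref{adm}).

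\section{Preliminary}\label{prelim}

Fix $\kappa\in(0,8)$. Domains are simply connected and boundary points are prime ends. Continuity and diameters refer to a conformal image in the closed unit disc. For a domain $\Om$ and distinct $a,b\in\pa\Om$, let $\pa_\pm\Om$ be the arcs that correspond to $\R_\pm$ when $(\Om;a,b)$ is mapped to $(\HH;0,\infty)$. Their ends are $a^\pm$ and $b^\pm$. The two sides keep their names when a curve is reversed. In $\HH$, we write $H_t$ for the domain of $g_t$, and $V^\pm(t)$ for the force point functions started from $0^\pm$. The total signed weight of $\rho$ is denoted by $|\rho|$.

Suppose for now that all force points are on the boundary. We use the following facts from \cite[Theorems 1.3, 2.2 and Remark 5.3]{MS1}. Equation (\ref{sde}) has a solution, unique in law, until the \emph{continuation threshold}. This is the first time that the force points colliding with $\xi$ from one side have total weight at most $-2$. If all partial sums exceed $-2$, the trace is continuous and tends to $\infty$. It does not hit an open interval on which the partial sum is at least $\kappa/2-2$.

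We also use the change of target from \cite{SW}. Give the target the weight $\kappa-6-|\rho|$. Then any other nondegenerate boundary point may serve as the target, until the trace hits one of the two points or separates them.

\begin{Proposition}[{\cite[Theorem 1.2]{Yu}}]\label{yu}
Let $\rho$ be admissible with all $p_j$ real. With $\sigma$ and $\psi_j$ as in Theorem \ref{second}, where $q_j$ is the sign of $p_j$, there is a constant $K\in(0,\infty)$ such that
$$\PP^\rho=K\prod_j|p_j\psi_j'(p_j)/\psi_j(p_j)|^{\rho_j(4-\kappa)/(2\kappa)}\,\QQ^\sigma .$$
\end{Proposition}
For $r_\pm>\rho_*$ we define
\begin{equation}\label{k}
k(r_-,r_+)=\text{the constant $K$ of the configuration }r_-\delta_{-1}+r_+\delta_1.
\end{equation}

The next proposition is the interaction rule of imaginary geometry, stated in terms of SLE laws.

\begin{Proposition}\label{pair}
Let $x_1<x_2$, and let $\omega$ be a configuration of real force points, which may include $x_j^\pm$. Put $\omega_j=\omega+2\delta_{x_{3-j}}$. Suppose that the partial sums of $\omega_j$, counted from $x_j$, exceed $\rho_*$, and that those which include $x_{3-j}$ exceed $\kappa/2-2$. Then SLE$(\kappa;\omega_j)$ traces $\eta_j$ from $x_j$ to $\infty$, $j=1,2$, can be coupled as follows. Given $\eta_1$, the curve $\eta_2$ is an SLE$(\kappa;\cdot)$ trace in the component of $\HH\sem\eta_1$ adjacent to $[x_2,\infty)$. Its force points are those of $\omega$ to the right of $x_1$, the swallowed ones being moved to the rightmost point of $\eta_1\cap\R$. The symmetric statement holds given $\eta_2$.
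\end{Proposition}
For $\kappa<4$ the curves are two flow lines of one Gaussian free field \cite[Theorem 1.5 and Sections 6, 7]{MS1}. For $\kappa=4$ they are level lines \cite[Theorem 1.1.4 and Section 2]{WW}. Their heights differ by a positive multiple of $r+2$, where $r$ is the weight between $x_1$ and $x_2$. For $\kappa>4$ one applies the flow line rules to the four outer boundaries of the two curves. These are flow lines from $\infty$, and their angles are strictly ordered because $r>\kappa/2-4$. Given its two boundaries, each curve is an independent SLE$(\kappa;\kappa/2-4,\kappa/2-4)$ in every region between them \cite[Theorem 1.4 and Proposition 7.30]{MS1}.

\medskip

We now describe pockets. Let $\eta:[0,1]\to\overline\Om$ be a curve from $a$ to $b$, constant on no interval. For $q=\pm$, glue $[0,1]$ to $\pa_q\Om$ at their ends. The resulting circle $C^q$ parametrizes the closed curve $\eta\cup\pa_q\Om$. A pocket is on \emph{side} $q$ if this closed curve winds around it. A point is \emph{simple} if it lies in $\pa\Om\sem\eta$, or if it lies in $\Om$ and is visited exactly once.

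Suppose that for each pocket $U$, almost every point of $\pa U$ with respect to harmonic measure is simple. Then harmonic measure can be transported to the parameters. We say that $U$ \emph{meets} a set of parameters if that set gets positive measure. A \emph{median} of three times, on side $q$, is a pocket on that side which meets all three arcs into which these times divide $C^q$.

\begin{Definition}
The curve $\eta$ is \emph{regular} if

(R1) it is a uniform limit of simple curves from $a$ to $b$ in $\Om$;

(R2) almost every boundary point of every pocket is simple;

(R3) there is a dense set of times $\TT\supset\{0,1\}$ such that any three of its elements have a median on each side.
\end{Definition}

\begin{Lemma}\label{planar}
Under (R1) and (R2), each pocket $U$ is on exactly one side $q$. The a.e.\ defined map from $\pa U$ to $C^q$ is monotone for the cyclic orders. Let $S_U\subset C^q$ be the support of the image of harmonic measure, and call the components of $C^q\sem S_U$ the \emph{gaps} of $U$. If $U'\ne U$ is on the same side, then $S_{U'}$ lies in the closure of one gap of $U$.
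\end{Lemma}
{\bf Proof.} Let $\Om_m^q$ be the Jordan domain between the $m$-th approximating curve and $\pa_q\Om$. By winding numbers, each compact subset of $U$ lies in $\Om^q_m$ for large $m$, with a single $q$. Consider an arc in $U$ that lands at a simple point with parameter $u$. Changing it only near that point gives an arc in $\Om_m^q$ that lands at a parameter close to $u$. Three arcs from a common point have the same cyclic order in $U$ as in $\Om^q_m$. Disjoint crosscuts of $\Om_m^q$ have unlinked endpoints. These two facts give the remaining assertions. $\Box$

\medskip

We call a curve \emph{tame} if it satisfies (R2) and the conclusions of Lemma \ref{planar}. Harmonic measure has no atoms. So for a tame curve the monotone map has a continuous monotone inverse $\pi_U:C^q\to\pa U$, which is constant on each closed gap. Extend $\pi_U$ by the identity on $U$, and send every other pocket on side $q$ to the image of its gap.

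A boundary pocket is a pocket that meets $\pa_q\Om$. Its base is a single arc, since $\eta$ is connected, and the ends of the base are $\pi_U(a)$ and $\pi_U(b)$. A point $p\notin\eta$ on side $q$ lies \emph{under} the boundary pocket $U$ if $\pi_U(p)\notin\{\pi_U(a),\pi_U(b)\}$. By Lemma \ref{planar} there is at most one such $U$.

\section{SLE$(\kappa;\rho)$ Process with Interior Force Points}

Let $\rho$ be any configuration. Girsanov's theorem gives a solution of (\ref{sde}), unique in law, until the continuation threshold or the first time $T$ at which $g_t(p)-\xi(t)\to0$ for an interior force point $p$. Suppose that the trace is continuous up to $T$, and that $\arg(g_t(p)-\xi(t))$ tends to $0$ or $\pi$ for each such $p$. Then we move $p$ to $\xi(T)^+$ or $\xi(T)^-$, respectively, and continue. Otherwise, and at the continuation threshold, the process is killed.

For a stopped trace $\alpha$, let $\Om_\alpha$ be the remaining domain and $\rho_\alpha$ the configuration in it. The Markov property reads $\PP^\rho(d(\alpha\zeta))=\PP^\rho(d\alpha)\PP^{\rho_\alpha}(d\zeta)$, where $\PP^\rho(d\alpha)$ is restricted to survival up to the stopping time. For a piece $\gamma$ grown from $b$ we write $\Om_\gamma$ and $\sigma_\gamma$. Admissibility is preserved by the evolution. It is also preserved when an interior point is erased or moved to the boundary.

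\begin{Lemma}\label{avoid}
Suppose that all force points are real and all partial sums lie in $[r,R]$, where $\rho_*<r<0<R$. Then the probability that the trace hits the disc $B(y,\delta|y|)$ tends to $0$ with $\delta$, uniformly in $y\in\R\sem\{0\}$ and in the configuration.
\end{Lemma}
{\bf Proof.} We may take $y=1$. Until $1$ is swallowed, put
$$X=g_t(1)-\xi,\quad D=g_t(1)-V^+,\quad G=g_t(1)-V^-,\quad u=\int_0^t X^{-2}ds.$$
Then $g_t'(1)=e^{-2u}$ and $G\ge1$. Let $J=D/X$ and $\Upsilon=De^{2u}$. We have
$$d\ln D=\frac{-2\,dt}{X(V^+-\xi)},\qquad d\ln\Upsilon=\frac{-2J}{1-J}\,du,\qquad \Upsilon\le1 .$$
By Koebe's theorem the distance from $1$ to the hull is at least $\Upsilon$.

Let $V_i$ be the force point functions. Summation by parts gives
$$\sum_i\frac{\rho_i}{V_i-\xi}\ge \frac r{V^+-\xi}-\frac R{G-X}.$$
Put $\lambda=1+r/2>0$, $m=r+4-\kappa/2>0$, and
$$Q=XD^{r/2}e^{(2+r)u}=X\Upsilon^{r/2}e^{2u}=\Upsilon^\lambda/J.$$
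By It\^o's formula there is a Brownian motion $\widetilde B$ such that
$$d\ln Q\ge\sqrt\kappa\,d\widetilde B(u)+\Big(m-\frac{RX}{G-X}\Big)du .$$
Choose $\theta\in(0,1)$ with $R\theta/(1-\theta)\le m/2$. When $X\le\theta G$, the drift is at least $m/2$. When $X\ge\theta G$, as at time $0$, we have $Q\ge\theta e^{2u}$. Integrate from the last time at which $X\ge\theta G$. With $2c=\min\{2,m/2\}$, we get
$$Q\ge\theta\exp\Big(2cu-2\sqrt\kappa\max_{[0,u]}|\widetilde B|\Big)\ge e^{cu}/\Xi.$$
Here $\Xi\ge1$ is a finite random variable whose law depends only on $\kappa,r,R$.

Thus $J\le\Xi e^{-cu}\Upsilon^\lambda$. Once $\Upsilon^{-\lambda}\ge2\Xi$, we have $J\le1/2$, and so $d(\Upsilon^{-\lambda})\le4\lambda\Xi e^{-cu}du$. Hence $\Upsilon^{-\lambda}\le(2+4\lambda/c)\Xi$ throughout. A half-disc that is swallowed without being hit is not hit later. $\Box$

\begin{Theorem}\label{exist}
Let $\rho$ be admissible and $y\in\R\sem\{0\}$. Almost surely the trace avoids $y$ and the following event $\cal E$ occurs: the process is never killed, $\eta$ is continuous and tends to $\infty$, and each interior force point lies, for some $s$, in a boundary pocket of $\eta([s,\infty))$ in $H_s$.
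\end{Theorem}
{\bf Proof.} Fix the list of weights. We claim that for all $n,m$ there are $c,\delta>0$ such that
\begin{equation}\label{claim}
\PP({\cal E},\ \eta\text{ avoids }B(y_i,\delta|y_i|)\text{ for }1\le i\le m)\ge c
\end{equation}
for every admissible configuration with these weights and at most $n$ interior points, and all $y_i\in\R\sem\{0\}$. For $n=0$ this follows from Lemma \ref{avoid}. Let $c',\delta'$ be the constants for $(n-1,m+1)$. Call an interior force point $p$ \emph{flat} if $2\Imm p\le\delta'|\Ree p|$. We use the following consequence of Girsanov's theorem and the Cauchy--Schwarz inequality: if two drifts differ by $f$, with $\int f^2dt\le C$, then the two laws satisfy $\PP(A)\ge c(C)\PP'(A)^2$.

Suppose first that some $p$ is flat. Let $\PP'$ be the law with $p$ moved to $y=\Ree p$. The Loewner equation gives
$$\pa_t\ln\frac{g_t'(y)\Imm g_t(p)}{|g_t(p)-g_t(y)|^2}=-2\Big|\frac1{g_t(p)-\xi}-\frac1{g_t(y)-\xi}\Big|^2.$$
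The fraction on the left is a multiple of the Poisson kernel of $H_t$ at $(p,y)$, which is monotone in the domain. So until the trace hits $B(y,2\Imm p)$, the squared difference of the drifts has integral at most a constant. If this disc is swallowed without being hit, the two configurations coincide from then on. The claim for $\PP'$, with the extra point $y$, therefore gives (\ref{claim}) with $\delta=\delta'$ and some $c''>0$.

Now suppose that no point is flat. Scale so that the lowest interior force point $p$ has $\Imm p=1$. Then $|\Ree p|\le2/\delta'$. Up to time $1/8$ all interior force points keep height at least $2^{-1/2}$. So they contribute a bounded drift, and $p$ moves by less than $1$. Let $\tau$ be the first time that $|\xi|=4/\delta'+1$. If $\tau\le1/8$, then $g_\tau(p)-\xi(\tau)$ is flat.

Let $\PP_0$ be the law with the interior points erased. Under $\PP_0$,
$$2\sqrt\kappa B(t)=2\xi(t)+\sum_i\rho_i(V_i(t)-V_i(0)),$$
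and $|V_i(t)-V_i(0)|\le C(\sqrt t+\max_{[0,t]}|\xi|)$. A large value of $|B(1/8)|$ thus forces $\tau\le1/8$, and so $\PP_0(\tau\le1/8)\ge c_1>0$. Choose $\delta$ so small that, by Lemma \ref{avoid}, the discs $B(y_i,\sqrt\delta|y_i|)$ are all avoided with $\PP_0$-probability at least $1-c_1/2$. With $\PP$-probability bounded below, $\tau\le1/8$ and these discs are avoided up to $\tau$. If $y_i$ has not been swallowed and $\delta$ is small, Koebe's distortion theorem shows that $g_\tau$ maps $B(y_i,\delta|y_i|)$ into $B(g_\tau(y_i),\delta'|g_\tau(y_i)-\xi(\tau)|)$. The flat case, applied at time $\tau$, proves the claim.

Let ${\cal E}'$ be the event that $\cal E$ occurs and $\eta$ avoids $y_1,\dots,y_m$. We show that $\PP({\cal E}')=1$ by induction on $n+m$. Let $T\le\infty$ be the first time that an interior force point or some $y_i$ is swallowed. Choose stopping times $T_l<T$ increasing to $T$. By the induction hypothesis applied after $T$, the event ${\cal E}'$ a.s.\ equals an event in $\bigvee_l{\cal F}_{T_l}$. By (\ref{claim}), $\PP({\cal E}'|{\cal F}_{T_l})\ge c$. L\'evy's zero-one law finishes the proof. $\Box$

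\begin{Corollary}\label{regular}
If $\rho$ is admissible, the trace is a.s.\ regular.
\end{Corollary}
{\bf Proof.} A Loewner trace is a locally uniform limit of simple curves \cite[Theorem 1.1]{Yuan}. Stop these curves when they reach a large radius and continue them radially. Since $\eta$ tends to $\infty$, this gives (R1).

For (R2), start an independent planar Brownian motion at a rational point. For rational $s\ge0$, let $w_s$ be the point where it first hits $\eta([0,s])\cup\R$. Only countably many points carry more than two prime ends of $H_s$ \cite[Chapter 2]{Po}. So a.s.\ $w_s$ carries at most two, and $w_s\ne\eta(s)$. By Theorem \ref{exist} applied at time $s$, the point $w_s$ is a.s.\ not visited after $s$. If the exit point from the pocket were not simple, it would equal some $w_s$ that is visited after $s$.

For (R3), let $\TT$ consist of $0$, $\infty$ and an independent sequence of exponential times. By symmetry consider side $+$. Let $s_1<s_2<\infty$ be in $\TT$, and let $O$ be the image at time $s_2$ of $\xi(s_1)^+$. A Loewner trace spends zero capacity time on the boundary \cite[Lemma 2.5]{MS1}, so a.s.\ $O>\xi(s_2)$. By Theorem \ref{exist} the later trace avoids a neighborhood of $O$. The pocket adjacent to $O$ is a median of $s_1,s_2,\infty$.

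Finally let $s_1<s_2<s_3<\infty$ be in $\TT$. If the median $U$ of $s_1,s_2,\infty$ meets $(s_2,s_3)$, it is a median of $s_1,s_2,s_3$. Otherwise $(s_2,s_3)$ lies in a gap of $U$ contained in $(s_1,\infty)$. The median of $s_2,s_3,\infty$ lies in this gap, so it meets $(s_1,s_2)$ and is the required pocket. $\Box$

\section{Martingales}

We write the martingales of \cite{SW} as partition functions, following Dub\'edat \cite{D2,D3}. Let $h(e)=e(e+4-\kappa)/(4\kappa)$, and note that $h(e)=h(\kappa-4-e)$. Let $\nu$ be a finite family of weights in a domain $U$ and on its boundary, with $|\nu|=\kappa-4$. Let $\phi$ map $U$ conformally onto $\HH$. A boundary weight $e$ at $p$ gives a charge $e$ at $\phi(p)$. An interior weight $e$ at $p$ gives charges $e/2$ at $\phi(p)$ and $\overline{\phi(p)}$. If the charge $e_i$ is at $w_i$ and comes from $p_i$, put
\begin{equation}\label{Z}
Z(U,\nu)=\prod_i|\phi'(p_i)|^{h(e_i)}\prod_{i<j}|w_i-w_j|^{e_ie_j/(2\kappa)} .
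\end{equation}
Derivatives at prime ends are taken in fixed local coordinates. Two domains that coincide near a prime end use the same coordinate there. Since $|\nu|=\kappa-4$, the product does not depend on $\phi$. If $\phi(p_i)=\infty$ and the local coordinate is $-1/\phi$, the factors involving $i$ are omitted.

For a configuration $\mu$ of a process in $\Om$, we define $Z(\Om,\mu)$ by adding weight $2$ at the starting point and $\kappa-6-|\mu|$ at the target. Degenerate weights are counted at the starting point.

Let $\rho$ be a configuration for a process from $a$ to $b$, and $\sigma$ one for a process from $b$ to $a$. Their degenerate weights are $\rho_\pm$ at $a^\pm$ and $\sigma_\pm$ at $b^\pm$. Let $\eta$ be a tame curve avoiding the other force points, and let $\rho^q,\sigma^q$ be the parts on side $q$. For a pocket $U$ on that side, put
\begin{equation}\label{proj}
\begin{aligned}
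\rho_U&=(\pi_U)_*\rho^q+(\kappa-4-|\rho^q|)\delta_{\pi_U(b)},\\
\sigma_U&=(\pi_U)_*\sigma^q+(\kappa-4-|\sigma^q|)\delta_{\pi_U(a)}.
\end{aligned}
\end{equation}

The configuration $\rho$ gives a \emph{label} to each $v\in\pa U$ outside the open base. This label is $\kappa-4-\rho_U(\{v\})$ if $v=\pi_U(b)$, and $\rho_U(\{v\})$ otherwise. We also give $a^q$ the label $\rho_q$, and $b^q$ the label $|\rho^q|$. The labels of $\sigma$ are defined with $a$ and $b$ exchanged. We call $\rho$ and $\sigma$ \emph{compatible} on $\eta$ if they give the same labels, and all their nondegenerate force points lie under boundary pockets.

\begin{Lemma}\label{criterion}
Suppose that all nondegenerate force points lie under boundary pockets, and that

(C1) $\rho(U)=\sigma(U)$ for every pocket that is not a boundary pocket;

(C2) the total weights of $\rho$ and $\sigma$ under each boundary pocket are opposite;

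(C3) $\sigma_q=|\rho^q|$ for $q=\pm$.

\noindent Then $\rho$ and $\sigma$ are compatible.
\end{Lemma}
{\bf Proof.} At an end of a base, the label of $\rho$ is $\rho_q$ plus the weight under the boundary pockets between $a$ and that end. The label of $\sigma$ is $\sigma_q$ plus its weight under the remaining ones. These agree by (C2) and (C3), as do the labels at $a^q$ and $b^q$. Any other label is the total weight of a family of non-boundary pockets. The family is the same for $\rho$ and $\sigma$, so (C1) applies. $\Box$

\medskip

Labels of the last kind will be called \emph{inner}. If $\rho$ is admissible, its labels satisfy
\begin{equation}\label{L}
\begin{gathered}
\ell>\rho_*\ \text{ for every label }\ell,\text{ and}\\
\ell+r>\rho_*\ \text{ if in addition $r$ is an inner label on the other side.}
\end{gathered}
\end{equation}

For $\mu=\rho$ or $\sigma$, define
$$M(\eta,\mu)=Z(\Om,\mu)^{-1}\prod_UZ(U,\mu_U).$$
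We only use ratios of such expressions in which all but finitely many factors cancel. So the product may be taken over any sufficiently large finite family of pockets. If $\rho$ and $\sigma$ are compatible, a pocket contributes to $M(\eta,\rho)/M(\eta,\sigma)$ only if a force point lies in it or under it. Since $h(e)=h(\kappa-4-e)$, this ratio does not depend on the local coordinates.

In the setting of Theorem \ref{second} we have, on $G_q$,
\begin{equation}\label{flip}
\frac{M(\eta,\rho)}{M(\eta,\sigma)}=\prod_j\Big|\frac{p_j\psi_j'(p_j)}{\psi_j(p_j)}\Big|^{\frac{\rho_j(4-\kappa)}{2\kappa}}.
\end{equation}
Indeed, the interactions among the $p_j$ and their conjugates cancel. The power of $\psi_j'$ comes from $h(e)-h(-e)=e(4-\kappa)/(2\kappa)$. The powers of $p_j$ and $\psi_j(p_j)$ arise because, in $\HH$ and in each $\psi_j(U_j)$, the two weights at $0$ add up to $\kappa-4$.

We also need $M$ for a stopped trace $\alpha$ all of whose swallowed force points lie in boundary pockets or their bases. For a swallowed boundary pocket $U$, the family $\mu_U$ then consists of the weights in $U$ and its base, and of two weights at the ends of the base. The first end carries the degenerate and previously swallowed weights of that side. The second end completes the total to $\kappa-4$. Put
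$$M(\alpha,\mu)=\frac{Z(\Om_\alpha,\mu_\alpha)}{Z(\Om,\mu)}\prod_{U\text{ swallowed}}Z(U,\mu_U).$$
For a complete trace, the factor $Z(\Om_\alpha,\mu_\alpha)$ is omitted. This definition does not need tameness, and it agrees with the previous one when both apply.

\begin{Lemma}\label{compare}
Let $\mu,\mu'$ be configurations for processes from $a$ to $b$, with the same degenerate weights. Let $\alpha$ be the trace up to a stopping time, or the complete trace. Consider the event that $\alpha$ avoids the nondegenerate force points, that those it swallows lie in boundary pockets or their bases, and that each such pocket together with its base has the same weight for $\mu$ and $\mu'$. Here a complete trace swallows every point. On this event,
$$\PP^\mu(d\alpha)/M(\alpha,\mu)=\PP^{\mu'}(d\alpha)/M(\alpha,\mu').$$
\end{Lemma}
{\bf Proof.} Work in $\HH$. By adding zero weights, assume that $\mu$ and $\mu'$ have the same force points. We proceed from one swallowing time to the next. At the start of each stage, $V^\pm$ carry the same weights $r_\pm$ for both processes. Let $e_i$ be the remaining charges of $\mu$, at positions $w_i(t)$, and put
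$$N^\mu_t=\prod_i\Big(|g_t'(p_i)|^{h(e_i)}|w_i-\xi|^{\frac{e_i}\kappa}\prod_{q=\pm}|w_i-V^q|^{\frac{e_ir_q}{2\kappa}}\Big)\prod_{i<j}|w_i-w_j|^{\frac{e_ie_j}{2\kappa}}.$$
By the It\^o computation of \cite{SW}, $N^{\mu'}/N^\mu$ is a local martingale for the $\mu$-process until the next swallowing time $T\le\infty$. Weighting by it gives the $\mu'$-process. Collisions of $\xi$ with $V^\pm$ add no term, because the ratio is smooth there and (\ref{sde}) holds in integrated form. By the Lebesgue decomposition along a filtration, the density extends to time $T$ on the set where it has a finite positive limit. We compute this limit on our event.

Let $U$ be the pocket closed at time $T$, say on side $+$. Take $x$ in its base and put $d_t=g_t(x)-V^+(t)$. By Carath\'eodory's kernel theorem and reflection, $(g_t-V^+)/d_t$ converges locally uniformly, on $U$ and its base, to a conformal map $\psi:U\to\HH$. This map sends the first and second ends of the base to $0$ and $\infty$.

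Fix $z\in U$ and $s<t<T$. A Brownian motion from $z$ that leaves $H_t$ to the left of the tip must hit $\eta([s,T])$. This set shrinks to a boundary point as $s\to T$. Hence $\arg(g_t(z)-\xi)\to0$. Since $\Imm\psi(z)>0$, it follows that $d_t=o(V^+-\xi)$.

Let $e$ be the total weight of $U$ and its base. The factors of $N^\mu$ that involve only these points and $V^+$ are asymptotic to
$$d_t^{\,h(r_++e)-h(r_+)}\,Z(U,\mu_U),$$
with the coordinates given by $\psi$ at the ends of the base. In all other factors these points may be replaced by $V^+$. The resulting powers of $d_t$, $V^+-\xi$ and $V^+-V^-$ are the same for $\mu'$, so they cancel. What remains is $Z(U,\mu_U)$ times the $N^\mu$ of the next stage, in which $r_+$ is replaced by $r_++e$. If $T=\infty$, there may be one pocket on each side, and the same argument applies to both. Multiplying over the stages proves the lemma. $\Box$

\begin{Lemma}\label{base}
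There are constants $K(\rho_\pm;\sigma_\pm)$, depending only on $\kappa$ and the four degenerate weights and equal to $1$ when $\rho_\pm=\sigma_\pm$, such that
\begin{equation}\label{rev}
\PP^\rho/M(\eta,\rho)=K(\rho_\pm;\sigma_\pm)\,\QQ^\sigma/M(\eta,\sigma)
\end{equation}
on the following event: all nondegenerate force points lie in boundary pockets or their bases, (C2) and (C3) hold, and all labels exceed $\rho_*$.
\end{Lemma}
{\bf Proof.} Move the force points of each pocket to one rational point of its base. There are countably many choices. By Lemma \ref{compare}, neither $\PP^\rho/M(\eta,\rho)$ nor $\QQ^\sigma/M(\eta,\sigma)$ changes. The new $\rho$ is admissible, because its nonempty partial sums are labels. So Proposition \ref{yu} and (\ref{flip}) give (\ref{rev}) with some constant.

Now let the real force points move without changing their order, allowing them to coincide. By Lemma \ref{avoid}, the trace avoids small neighborhoods of all of them with positive probability. Lemma \ref{compare} then shows that the constant is locally constant in their positions. Hence it equals the constant for the configuration with weights $\rho_\pm$ at $0^\pm$ and $\sigma_\pm-\rho_\pm$ at $\pm1$. If the latter weights vanish, it is a ratio of two probability measures, and so equals $1$. $\Box$

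\section{Coupling Measures}

\begin{Lemma}\label{commute}
In the setting of Proposition \ref{pair}, let $\tau_j$ be a stopping time for $\eta_j$. Grow one curve up to its stopping time. Then grow the other in the remaining domain, with the force points carried by the Loewner flow and weight $2$ at the first tip. The joint law of the two stopped curves and the remaining marked domain does not depend on the order.
\end{Lemma}
{\bf Proof.} Use the coupling of Proposition \ref{pair}, and condition on $\eta_1([0,\tau_1])$. The configuration in the remaining domain again satisfies the hypothesis of that proposition. The law of the rest of $\eta_1$, and the law of $\eta_2$ given $\eta_1$, are those of the coupling in that domain. Hence $\eta_2$ has the corresponding marginal law. So the first order produces the stopped pair of this coupling. By symmetry, so does the second. $\Box$

\medskip

We next define the quantity used in the induction. Fix a tame curve on which $\rho$ and $\sigma$ are compatible. A pocket is \emph{marked} if it contains an interior force point of $\rho$ or $\sigma$. Let $I=[s_0,t_0]$ be a time interval, and let $I^c$ be its complement in $C^\pm$. A \emph{boundary pocket of $I$} is a pocket that meets both $I$ and $I^c$. Its \emph{ends} are $\pi_U(s_0)$ and $\pi_U(t_0)$, and ``under'' is defined by these ends as before.

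\begin{Definition}
A pair $s_0<s<t<t_0$ is a \emph{good cut} of $I$ if

(G1) every marked pocket meets $(s,t)$ or $I^c$;

(G2) any three of $s_0,s,t,t_0$ have a median on each side;

(G3) one side is \emph{separated}, which means that some boundary pocket of $I$ on that side meets $(s,t)$; and on the other side, either the same holds, or all boundary pockets of $I$ have label $0$ at both ends.

The interval $I$ has \emph{rank} $0$ if every marked pocket meets $I^c$. It has rank at most $n+1$ if it has rank at most $n$, or if both of the following hold: every marked pocket that meets $I$ lies under a boundary pocket of $I$; and there is a nonempty open set of good cuts for which $[s,t_0]$, $[s_0,t]$ and $[s,t]$ have rank at most $n$. The rank of $\eta$ is that of $[0,1]$.
\end{Definition}

\begin{Lemma}\label{rank}
A regular curve has finite rank. Moreover, each of its pockets lies under a boundary pocket.
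\end{Lemma}
{\bf Proof.} Let $I=[s_0,t_0]$ have endpoints in $\TT$, and let $U$ be a pocket that meets $I$. Choose $u\in\TT$ such that $U$ meets $(s_0,u)$ and $(u,t_0)$. By Lemma \ref{planar}, $U$ lies under the median of $s_0,u,t_0$. This remains true if the endpoints of $I$ move slightly. Taking $I=[0,1]$ proves the second assertion.

Choose $\eps>0$ such that the interior force points are at distance more than $3\eps$ from $\eta$. Let $N(I)$ be the least number of intervals, with endpoints in $\TT$ and images of diameter less than $\eps$, into which $I$ can be divided. We prove by induction on $N(I)$ that the rank is bounded on the intervals close to $I$. An endpoint equal to $0$ or $1$ is kept fixed here. Note that meeting an arc is an open condition on the ends of that arc.

The boundary of a pocket is connected. Therefore
\begin{equation}\label{small}
\text{no marked pocket has $S_U$ inside the union of two of these intervals.}
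\end{equation}
If $I$ has rank $0$, we are done. Otherwise a marked pocket $U'$ has $S_{U'}\subset I$, and $N(I)\ge3$. Let $[s_0,s]$ and $[t,t_0]$ be the first and last intervals of an optimal division. By (\ref{small}), $U'$ meets $(s,t)$. All cuts used below satisfy (G1) by (\ref{small}), and (G2) by (R3).

Let $U^q$ be the median of $s_0,s,t_0$ on side $q$. If this side is not separated, then $U^q$ meets $(s_0,s)$ and $(t,t_0)$, and one of its gaps contains $(s,t)$. Take a short crosscut of $U^q$ around the image of this gap, with simple endpoints visited during $(s_0,s)$ and $(t,t_0)$. Close it to a loop $L^q$ with the part of $\eta$ between these endpoints.

Suppose that neither side is separated. By the approximation in Lemma \ref{planar}, the loop on the side of $U'$ winds once around $U'$, and the other loop does not wind around it. The difference of the two loops is a closed curve contained in the two crosscuts and $\eta([s_0,s]\cup[t,t_0])$. It has diameter less than $3\eps$ and winds around a force point, a contradiction.

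If both sides are separated, then $(s,t)$ and all nearby pairs are good cuts, and the induction hypothesis applies. Suppose then that only side $-$ is separated. Choose $s_1\in(s_0,s)$ and $t_1\in(t,t_0)$ in $\TT$ such that $U^+$ meets each of $(s_0,s_1)$, $(s_1,s)$, $(t,t_1)$ and $(t_1,t_0)$. We treat three intervals in turn.

First, $(s,t)$ is a good cut of $[s_1,t_1]$. Indeed, on side $+$ the boundary pockets of this interval are $U^+$ and pockets in the gaps of $U^+$ that contain $s_1$ or $t_1$. By (\ref{small}) these gaps contain no marked pocket, so all the labels in (G3) vanish. Second, $(s,t_1)$ is a good cut of $[s_1,t_0]$. Third, $(s_1,t)$ is a good cut of $I$. In these two cases $U^+$ separates side $+$.

Each interval produced by one of these cuts either has smaller $N$ or was treated in the preceding case. All the conditions persist when the times move slightly. $\Box$

\begin{Theorem}\label{general}
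Let $\rho$ and $\sigma$ be any configurations, for processes from $a$ to $b$ and from $b$ to $a$. On the set of tame curves of finite rank on which they are compatible and (\ref{L}) holds,
$$k(\rho_-,\rho_+)\,\frac{\PP^\rho}{M(\eta,\rho)}=k(\sigma_-,\sigma_+)\,\frac{\QQ^\sigma}{M(\eta,\sigma)}.$$
\end{Theorem}
{\bf Proof.} We prove (\ref{rev}) on this set by induction on the rank, for all domains and configurations at once. Rank $0$ is covered by Lemma \ref{base}. Assume the result for rank at most $n$. Let $E$ consist of the curves in the theorem that have a nonempty open set of good cuts whose three intervals have rank at most $n$.

\smallskip\noindent\emph{Step 1: cutting the curve.}
Consider the successive times at which a curve has moved a given rational distance from its position at the preceding such time. They form a countable dense family of stopping times. So after a countable decomposition of $E$, we may assume that $s$ is a fixed stopping time for $\eta$, that $t$ is a fixed stopping time for its reversal, and that $(s,t)$ is one of the above cuts. Write $\eta=\alpha\beta\gamma$ for the three pieces. We will make further countable choices, and each time we restrict to the curves for which a given choice works.

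We will regard $\beta\gamma$, $\alpha\beta$ and $\beta$ as curves in $\Om_\alpha$, $\Om_\gamma$ and the domain $\Om_{\alpha\gamma}$ left by both end pieces. Whenever we do so in Step 4, the curve is a.s.\ a trace in that domain, or a concatenation of two traces, under the measure at hand. Its pockets are then the pockets of $\eta$ that meet its time interval, with the same sides and the same times of visit. So it is tame, and its boundary pockets are those of its time interval.

\smallskip\noindent\emph{Step 2: configurations for the shorter curves.}
Call a configuration for $\eta$ or one of these curves, in either direction, \emph{faithful} if the following hold. Its interior force points are among those of $\rho$ and $\sigma$. Its nondegenerate force points lie under boundary pockets. Its labels are those of $\eta$, with labels $0$ at an endpoint created by the cut.

Two faithful configurations of opposite directions are compatible. They satisfy (\ref{L}), since an inner label of a shorter curve is an inner label of $\eta$. So on the shorter curves the induction hypothesis applies to them. There are two ways to obtain faithful configurations.

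(a) A faithful configuration gives one of the opposite direction. Keep its interior weights, put weights at rational points of finitely many bases so that (C2) holds, and define the degenerate weights by (C3). Lemma \ref{criterion} applies, and there are countably many choices.

(b) Let $\mu$ be faithful for $\alpha\zeta$, where $\zeta=\beta$ or $\beta\gamma$. By (G1), the force points swallowed by $\alpha$ lie in boundary pockets or their bases. So $\mu_\alpha$ places them, with the degenerate weights, at the extreme boundary points $v^\pm$ hit by $\alpha$. By (G2) there is on each side a median of $0$, $s$ and the final time of $\zeta$. Its base, as a pocket of $\zeta$, contains $v^\pm$. The remaining interior force points lie under boundary pockets of $\zeta$ by the definition of rank. In each pocket $U$ of $\zeta$, the swallowed points on its side have the same projection as $v^\pm$. Hence $(\mu_\alpha)_U=\mu_U$. Thus $\mu_\alpha$ is faithful for $\zeta$, and
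\begin{equation}\label{mult}
M(\alpha\zeta,\mu)=M(\alpha,\mu)\,M(\zeta,\mu_\alpha).
\end{equation}
The same holds when $\gamma$ is removed from the other end.

By (b), $\rho_\alpha$ and $\sigma_\gamma$ are faithful. By (a), we get a faithful backward configuration $\sigma'$ for $\beta\gamma$, and a faithful forward configuration $\rho'$ for $\alpha\beta$. Once the countable choices are fixed, $\sigma'$ is a function of $\alpha$ and $\rho'$ is a function of $\gamma$. By (b) again, $\sigma'_\gamma$ and $\rho'_\alpha$ are faithful for $\beta$.

\smallskip\noindent\emph{Step 3: a commuting configuration.}
By symmetry assume that side $-$ is separated. Choose a rational point $c$ in the base of a pocket on that side which meets $(s,t)$. Let $U_0$ be the median of $0,s,1$ on side $+$, and choose a rational point $x$ in its base.

Define a configuration $\omega$ on $\pa\Om$ as follows. It has weights $\rho_\pm$ at $a^\pm$ and $\sigma_\pm$ at $b^\pm$. For each boundary pocket that does not meet $(s,1)$, put the $\rho$-weight of the pocket and its base at a rational point of that base. For each one that does not meet $(0,t)$, do the same with $\sigma$. Finally choose the weight at $x$ so that the total weight on side $+$ is a number $r$, specified below.

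We will apply Lemma \ref{commute} to curves from $a$ and $b$ with target $c$. Counted from either starting point, the partial sums before $x$ or $c$ are labels. Those between $x$ and the other starting point have the form $r-\ell$, where $\ell$ is $0$ or a label at an end of a base on side $+$. The later ones have the form $r+2+\ell$, where $\ell$ is $0$ or a label on side $-$.

If $U_0$ meets $(s,t)$, take $r$ large. Then the hypothesis of Proposition \ref{pair} holds, and $x$ is not swallowed by $\alpha\cup\gamma$.

Otherwise $(s,t)$ lies in a gap of $U_0$ contained in $(0,1)$, so side $+$ is not separated. By (G3), the labels at the ends of all bases on that side vanish. Let $r$ be the label of $U_0$ at the image of this gap. It is an inner label, and $\rho_*+2\ge\kappa/2-2$. So (\ref{L}) gives the hypothesis of Proposition \ref{pair}. In this case the piece that is grown second closes $U_0$, whose new base has labels $0$ and $r$ at its ends. That piece may then close pockets whose bases lie on the first piece. These have label $r$ at both ends, because by (G1) every marked pocket in the gap meets $(s,t)$.

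In a swallowed boundary pocket and its base, the weight of a faithful configuration is the difference of the labels at the two ends. By construction, $\omega$ has the same weight there, in either order of growth. After changing the target from $c$ to the tip of the other piece, Lemma \ref{compare} therefore compares $\omega$ with $\rho$ or $\rho'$ along $\alpha$, and with $\sigma$ or $\sigma'$ along $\gamma$.

Let $\Lambda(d\alpha,d\gamma)$ be the law given by Lemma \ref{commute}. Let $M_\omega$ be the product of the two factors $M$ for the two steps of growth with $\omega$. Then
$$M_\omega=\frac{Z(\Om_{\alpha\gamma},\omega_{\alpha\gamma})}{Z(\Om,\omega)}\prod_{U\text{ swallowed}}Z(U,\omega_U),$$
where both tips have weight $2$ and $c$ completes the total to $\kappa-4$. Every factor is the same in both orders. In particular, if $U_0$ is swallowed, it has weight $r$ at $x$ and $\kappa-4-r$ at the image of the gap in both orders. The pockets between $\alpha$ and $\gamma$ are passed in the same direction by both pieces.

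\smallskip\noindent\emph{Step 4: reversing the curve.}
On the curves under consideration,
\begin{align*}
\frac{\PP^\rho(d\eta)}{M(\eta,\rho)}
&=\frac{\PP^\rho(d\alpha)}{M(\alpha,\rho)}\,\frac{\PP^{\rho_\alpha}(d(\beta\gamma))}{M(\beta\gamma,\rho_\alpha)}\\
&=K(0;\sigma_\pm)\,\frac{\PP^\rho(d\alpha)}{M(\alpha,\rho)}\,\frac{\QQ^{\sigma'}(d\gamma)}{M(\gamma,\sigma')}\,\frac{\QQ^{\sigma'_\gamma}(d\beta)}{M(\beta,\sigma'_\gamma)}\\
&=K(0;\sigma_\pm)\,\frac{\Lambda(d\alpha,d\gamma)}{M_\omega}\,\frac{\QQ^{\sigma'_\gamma}(d\beta)}{M(\beta,\sigma'_\gamma)}\\
&=K(0;\sigma_\pm)\,\frac{\QQ^\sigma(d\gamma)}{M(\gamma,\sigma)}\,\frac{\PP^{\rho'}(d\alpha)}{M(\alpha,\rho')}\,\frac{\PP^{\rho'_\alpha}(d\beta)}{M(\beta,\rho'_\alpha)}\\
&=K(0;\sigma_\pm)K(\rho_\pm;0)\,\frac{\QQ^\sigma(d\gamma)}{M(\gamma,\sigma)}\,\frac{\QQ^{\sigma_\gamma}(d(\alpha\beta))}{M(\alpha\beta,\sigma_\gamma)}\\
&=K(0;\sigma_\pm)K(\rho_\pm;0)\,\frac{\QQ^\sigma(d\eta)}{M(\eta,\sigma)} .
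\end{align*}
The Markov property and (\ref{mult}) are used throughout. The second equality is the induction hypothesis for $\beta\gamma$, and the third is Step 3. The fourth is Step 3 in the other order, together with the induction hypothesis for $\beta$ and $K(0;0)=1$. The fifth is the induction hypothesis for $\alpha\beta$.

The countably many choices cover $E$ up to a $\PP^\rho$-null set. So on $E$ the first measure is at most the last. Exchanging $a$ and $b$ gives the opposite inequality.

\smallskip\noindent\emph{Step 5: the constant.}
Apply the above with $n=0$ to the configurations of Proposition \ref{yu}. There every interval has rank $0$. Almost every curve has an open set of good cuts, since we may take $s,t\in\TT$ close to the ends. Comparing with Lemma \ref{base}, we get
$$K(\rho_\pm;\sigma_\pm)=K(\rho_\pm;0)K(0;\sigma_\pm)$$
for all degenerate weights above $\rho_*$. This closes the induction. By definition $K(0;\sigma_\pm)=k(\sigma_-,\sigma_+)$. Taking $\sigma_\pm=\rho_\pm$ gives $K(\rho_\pm;0)=1/k(\rho_-,\rho_+)$. $\Box$

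\medskip

\noindent{\bf Proof of Theorem \ref{main}.} Part (i) follows from Theorem \ref{exist}, Corollary \ref{regular} and the second assertion of Lemma \ref{rank}, which uses only regularity. On $E_x$ the conditions (C1)--(C3) hold, so $\rho$ and $\sigma$ are compatible. The labels satisfy (\ref{L}) because $\rho$ is admissible, and the rank is finite by Lemma \ref{rank}. Thus Theorem \ref{general} applies. The interior weights of $\rho$ and $\sigma$ agree, so only the pockets listed in (\ref{formula}) contribute. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{second}.} The formula follows from Lemma \ref{base}, Step 5 and (\ref{flip}).

For the last assertion, suppose that an interior force point lies in a pocket $U$ which is not a boundary pocket. By Theorem \ref{exist}, $U$ is closed at a finite time $T$. For rational $s<T$ close to $T$, it is a boundary pocket of $\eta([s,T])$ in $H_s$, and it contains all interior force points swallowed during $[s,T]$. The image of its base under $g_s$ lies between $V^-(s)$ and $V^+(s)$.

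At time $s$, move the force points in $U$ to a rational point of this base. Move the other interior force points to rational points not swallowed by time $T$. By Lemma \ref{compare}, the law of $\eta([s,T])$ on this event is absolutely continuous with respect to that of an admissible process with real force points. The trace of that process would hit the boundary at a point where the partial sum is the total weight of a nonempty set of the original interior points. This sum is at least $\kappa/2-2$, so the event has probability zero. $\Box$

\medskip

We close with two consequences. By Theorem \ref{main}, $\PP^\rho$ is absolutely continuous with respect to a countable sum of measures $\QQ^\sigma$. This gives the first.

\begin{Corollary}
If $\kappa\in(0,8)$ and $\rho$ is admissible, then the reversal of the SLE$(\kappa;\rho)$ trace is a.s.\ a Loewner trace with a continuous driving function.
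\end{Corollary}

The second is obtained by writing out (\ref{formula}) for a single force point.

\begin{Corollary}
Let $\kappa\in(0,8)$, $p\in\HH$, $r>\rho_*$ and $x>0$. Put $\rho=r\delta_p$ and $\sigma=r\delta_{+\infty}+r\delta_p-2r\delta_x$. On $E_x$, let $U$ be the pocket whose base contains $x$. Let $\psi:U\to\HH$ be the conformal map that sends $\pi_U(0),x,\pi_U(\infty)$ to $0,1,\infty$, and let $w=\psi(\pi_U(p))$. Then on $E_x$,
$$\frac{d\PP^\rho}{d\QQ^\sigma}=k(0,r)\,|p|^{\frac{r(\kappa-8)}{2\kappa}}\,x^{\frac{r(6-\kappa)}\kappa}\,|w|^{\frac{r(4-\kappa)}{2\kappa}}\,\Big|\frac{w-1}{p-x}\Big|^{\frac{r^2}\kappa}\,\psi'(x)^{\frac{r(4-\kappa-2r)}{2\kappa}}.$$
The case $x<0$ is symmetric.
\end{Corollary}

\end{document}
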